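# The abelianization of the Chillingworth subgroup in every genus $g\ge 3$, and its lower central series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the integral abelianization of the Chillingworth subgroup for bordered, pointed and closed surfaces of every genus $g\ge3$. We also settle the remaining genera, 3 and 4, for the higher spin Torelli groups. Kosuge's formula for the rational abelianization, proved for $g\ge6$, turns out to hold exactly when $g\ge4$. For $g\ge5$ we show that the lower central series of the Chillingworth subgroup and of the Torelli group coincide from the third term on.

## 1. Introduction

Let $\Sigma=\Sigma_{g,1}$ be a compact oriented surface of genus $g\ge3$ with one boundary component. Put $H=H_1(\Sigma;\mathbb Z)$ and $L=\bigwedge^3H$. Let $\mathcal I$ be the Torelli group, $\tau:\mathcal I\to L$ the Johnson homomorphism, and $\mathcal K=\ker\tau$. Define

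$$C(x\wedge y\wedge z)=(x\cdot y)z+(y\cdot z)x+(z\cdot x)y,\qquad U=\ker C,\qquad c=C\tau:\mathcal I\to H .$$

The *Chillingworth subgroup* is $\mathrm{Ch}=\mathrm{Ch}_{g,1}=\ker c$. Its images in the mapping class groups of the pointed and the closed surface are $\mathrm{Ch}_{g,*}$ and $\mathrm{Ch}_g$. For $n\ge 0$ put $G_n=c^{-1}(nH)$, so that $G_0=\mathrm{Ch}$. The stabilizer in $\mathcal I$ of an $r$-spin structure is $G_n$ with $n=r/\gcd(r,2)$.

We write $\mathbb Z_m=\mathbb Z/m$, $G'=[G,G]$, and $\Gamma_kG$ for the lower central series, with $\Gamma_1G=G$.

### Previous results

* Kosuge [K, Theorem A] proved for $g\ge6$ that $\tau$ and the Casson–Morita homomorphism $d$ give $H_1(\mathrm{Ch}_{g,1};\mathbb Q)\cong\mathbb Q\oplus U_{\mathbb Q}$, and that $H_1(\mathrm{Ch}_{g,*};\mathbb Q)\cong H_1(\mathrm{Ch}_g;\mathbb Q)\cong U_{\mathbb Q}$.
* Putman [P, Theorem B] determines, for $g\ge3$, the rational abelianizations of the finite-index subgroups $\mathrm{Ch}_g$ and $G_n$ ($n\ge1$).
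* Chen and Chen [CC] computed the mapping class group coinvariants of $H_1(\mathrm{Ch}_{g,1};\mathbb Z)$ for $g\ge6$.
* Yang [Y] computed, for $g\ge5$, the integral abelianizations of the $G_n$ ($n\ge1$) and of their closed analogues, including $\mathrm{Ch}_g$. The arguments of [Y, §§5–6] also apply to $\mathrm{Ch}_{g,1}$ for $g\ge5$. Yang showed further that the pattern breaks in low genus: $\mathcal I'/G_n'$ is not cyclic if $g=3$ and $n>1$, or if $g=4$ and $3\mid n$.

### Results

**Theorem 1.** *Put $u=\binom{2g}3-2g$ and $b=2g^2+g$. The integral abelianizations are as follows.*

| | $\mathrm{Ch}_{g,1}$ | $\mathrm{Ch}_{g,*}$ | $\mathrm{Ch}_g$ |
|---|---|---|---|
| $g=3$ | $\mathbb Z^{29}\oplus\mathbb Z_4\oplus\mathbb Z_2^{55}$ | $\mathbb Z^{28}\oplus\mathbb Z_4\oplus\mathbb Z_2^{55}$ | $\mathbb Z^{14}\oplus\mathbb Z_8^{14}\oplus\mathbb Z_4\oplus\mathbb Z_2^{55}$ |
| $g=4$ | $\mathbb Z^{49}\oplus\mathbb Z_2^{37}\oplus\mathbb Z_3^{42}$ | $\mathbb Z^{48}\oplus\mathbb Z_{36}\oplus\mathbb Z_2^{36}\oplus\mathbb Z_3^{41}$ | $\mathbb Z^{48}\oplus\mathbb Z_{9}\oplus\mathbb Z_2^{36}\oplus\mathbb Z_3^{41}$ |
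| $g\ge5$ | $\mathbb Z^{u+1}\oplus\mathbb Z_2^{b+1}$ | $\mathbb Z^u\oplus\mathbb Z_{g(g-1)}\oplus\mathbb Z_2^{b}$ | $\mathbb Z^u\oplus\mathbb Z_{g-1}\oplus\mathbb Z_2^{b}$ |

The first two rows are new. The last row is stated in [Y] or follows readily from the proofs there, and we do not claim it as new. The range $g\ge3$ is the natural one, since $\mathrm{Ch}_2$ is the genus 2 Torelli group, which is free of infinite rank [Me].

**Theorem 2.** *For $n\ge1$,*

$$H_1(G_n;\mathbb Z)\cong\begin{cases}\mathbb Z^{20}\oplus\mathbb Z_{n^2}\oplus\mathbb Z_{2n}^{14}\oplus\mathbb Z_2^{8}&g=3,\ n\text{ odd},\\ \mathbb Z^{20}\oplus\mathbb Z_{n^2}\oplus\mathbb Z_{4n}^{14}\oplus\mathbb Z_4\oplus\mathbb Z_2^{55}&g=3,\ n\text{ even},\\ \mathbb Z^{56}\oplus\mathbb Z_{n^2}\oplus\mathbb Z_2^{37}\oplus\mathbb Z_{\gcd(3,n)}^{42}&g=4.\end{cases}$$

On a closed surface one needs $n\mid g-1$. So in genus 3 and 4 the only closed spin Torelli groups are $\mathrm{Ch}_g$ and the Torelli group itself. Thus Theorems 1 and 2 complete Yang's computation for all $g\ge3$.

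The next theorem goes beyond the abelianization.

**Theorem 3.**

(a) *For every $g\ge3$ we have $[\mathcal K,\mathrm{Ch}]=\Gamma_3\mathcal I$.*

(b) *For every $g\ge 3$ and every $k$, the group $\mathcal I/\Gamma_k\mathrm{Ch}$ is nilpotent. The Malcev Lie algebra of $\mathrm{Ch}$ is the kernel of the map induced by $c$ from the Malcev Lie algebra of $\mathcal I$ to $H_{\mathbb Q}$.*

(c) *For $g\ge5$ and all $k\ge3$ we have $\Gamma_k\mathrm{Ch}=\Gamma_k\mathcal I$. For $g=4$ and $k\ge 3$, the quotient $\Gamma_k\mathcal I/\Gamma_k\mathrm{Ch}$ is a finite 3-group.*

Part (a) for $g\ge5$ is implicit in [Y, §5]. Part (c) is new in every genus. It passes at once to all groups between $\mathrm{Ch}$ and $\mathcal I$, and to pointed and closed surfaces. We do not decide whether $\Gamma_k\mathrm{Ch}=\Gamma_k\mathcal I$ for $g=3,4$.

**Corollary 4.**

(a) *Kosuge's Theorem A holds if and only if $g\ge4$. For $g=3$ there is a non-split exact sequence of mapping class group modules*
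$$0\to\textstyle\bigwedge^2H_{\mathbb Q}\to H_1(\mathrm{Ch}_{3,1};\mathbb Q)\to U_{\mathbb Q}\to0,$$
*and the Torelli group acts nontrivially on the middle term.*

(b) *The Euler class of $\mathbb Z\to\mathrm{Ch}_{g,1}\to\mathrm{Ch}_{g,*}$ has order $\binom g2$ for $g\ge4$, extending [K, Theorem D] from $g\geq 6$. It vanishes for $g=3$, so $\mathrm{Ch}_{3,1}\cong\mathbb Z\times\mathrm{Ch}_{3,*}$.*

Section 3 computes modulo $\Gamma_3\mathcal I$, one weight space at a time. Section 4 proves Theorem 3(a), which shows that nothing is lost by doing so. Sections 5 and 6 deduce the remaining results.

## 2. Known results that we use

Fix a symplectic basis $a_i,b_i$ of $H$. Put $V_i=\langle a_i,b_i\rangle$, $\omega_i=a_i\wedge b_i$ and $\omega=\sum\omega_i$. A *symplectic* sublattice $V\subset H$ is one on which the form is unimodular, and $\omega_V$ denotes its symplectic bivector. A *plane* is a symplectic sublattice of rank 2.

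The *genus* and the *homology* of a separating curve are those of the subsurface it bounds. Every symplectic sublattice is the homology of such a curve.

**(F1)** (Johnson [J1, J2, J3].) The map $\tau$ is onto and is natural for inclusions of subsurfaces with one boundary component. For such a subsurface $\Sigma'$ of genus at least 2, we have $c(\mathcal I(\Sigma'))=H_1(\Sigma')$. A bounding pair map of genus $h$ and homology class $y$ has $c=\pm hy$. The group $\mathcal I$ is finitely generated, and it is generated by bounding pair maps of genus 1. The group $\mathcal K$ is generated by separating twists of genus 1 and 2.

**(F2)** (Johnson [J3].) The Birman–Craggs–Johnson homomorphism $\sigma$ induces an isomorphism $\mathcal K/\mathcal I'\cong B_2\cong\mathbb Z_2^{b+1}$. Here $B_2$ has as a basis the squarefree monomials of degree at most 2 in the $\bar a_i,\bar b_i$, and $\overline{x+y}=\bar x+\bar y+x\cdot y$. If the homology of $\gamma$ has symplectic basis $x_i,y_i$, then $\sigma(T_\gamma)=\sum\bar x_i\bar y_i$.

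From now on we omit wedge signs, so that $xy\in\bigwedge^2H$ and $xyz,\ x\omega_j\in L$. Let

$$\mathcal T=\mathrm{Sym}^2(\textstyle\bigwedge^2H)\big/\big\langle(xy)(zw)+(xz)(wy)+(xw)(yz)\big\rangle .$$

Products of two bivectors are always taken in $\mathcal T$. This group is free abelian: there is one relation for each set of four distinct basis vectors, and it eliminates one monomial. Define an alternating bracket $L\times L\to\mathcal T\oplus\mathbb Z\theta$ as follows. For $v=x_1x_2x_3$ and $w=y_1y_2y_3$,

$$[v,w]=\sum_{i,j\in\mathbb Z_3}(x_i\cdot y_j)\,(x_{i+1}x_{i+2})(y_{j+1}y_{j+2})+(Cv\cdot Cw)\,\theta. \tag{1}$$

**(F3)** (Morita [Mo]; see [FMS, Proposition 3.2].) Consider the second Johnson homomorphism $\tau_2:\mathcal K\to\mathcal T\otimes\mathbb Q$ and the homomorphism $\lambda=\pm d/8:\mathcal K\to\mathbb Z$. Both vanish on $[\mathcal I,\mathcal K]$. Their signs can be chosen so that $\Phi=\tau_2+\lambda\theta$ satisfies
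$$\Phi([f,h])=[\tau f,\tau h]\qquad(f,h\in\mathcal I).$$
There are fixed signs $\eta,\eta'$ such that $\Phi(T_\gamma)=\eta\,\frac12\omega_V^2+\eta'\binom h2\theta$ whenever $\gamma$ has genus $h$ and homology $V$.

**(F4)** (Faes–Massuyeau–Sato [FMS, Theorems A and 4.2(i)]; see [Y, §6.1] for this formulation.) For $g\ge3$ we have $[\mathcal I,\mathcal K]=\Gamma_3\mathcal I$, and $\Phi$ is injective on $\mathcal I'/\Gamma_3\mathcal I$.

**(F5)** ([FM, §4.2.5], [J2].) For $g\ge2$, the kernel $\Pi$ of the map to the mapping class group of the closed surface is the fundamental group of the unit tangent bundle of $\Sigma_g$. It lies in $\mathcal I$, and its fibre class is the boundary twist $T_\partial$. In particular $T_\partial^{2g-2}\in\Pi'$. An element of $\Pi$ lying over a loop of class $x$ has $\tau=\pm x\omega$.

Put $N=\mathcal K/\Gamma_3\mathcal I$, an abelian group written additively. By (F4) we identify $\mathcal I'/\Gamma_3\mathcal I$ with the span $[L,L]\subset\mathcal T\oplus\mathbb Z\theta$ of all brackets. We obtain an exact sequence

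$$0\to[L,L]\to N\xrightarrow{\ \sigma\ }B_2\to0. \tag{2}$$

In particular, an element of $N$ is determined by its images under $\Phi$ and $\sigma$.

## 3. The group $A=[L,L]/[U,U]$

Give $a_i$ weight $\varepsilon_i\in\mathbb Z^g$, give $b_i$ weight $-\varepsilon_i$, and give $\theta$ weight $0$.

The lattice $L$ has a basis consisting of two kinds of elements: the *pure* monomials, whose three factors lie in different $V_i$, and the elements $x\omega_j$ with $x$ a basis vector outside $V_j$. The sublattice $U$ is spanned by the pure monomials and the differences $x(\omega_j-\omega_k)$ with $x\notin V_j,V_k$.

So $U$ is graded. The bracket adds weights, so $A=\bigoplus_\mu A_\mu$ is graded too.

The *type* of a weight is the list of absolute values of its nonzero entries. Permutations of the handles and the *flips* $(a_i,b_i)\mapsto(b_i,-a_i)$ act transitively on the weights of each type. It therefore suffices to treat one weight of each type.

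**Proposition 5.** *The groups $A_\mu$ are as follows. The number of weights of the given type is shown in square brackets.*

| type of $\mu$ | $g=3$ | $g=4$ | $g\ge5$ |
|---|---|---|---|
| $(2,2)$ or $(2)$ | $0$ | $0$ | $0$ |
| $(2,1,1)$ | $\mathbb Z_2$ [24] | $0$ | $0$ |
| $(1,1,1,1)$ | none | $\mathbb Z_3$ [16] | $0$ |
| $(1,1)$ | $\mathbb Z\oplus\mathbb Z_2^2$ [12] | $\mathbb Z_3$ [24] | $0$ |
| zero | $\mathbb Z^3\oplus\mathbb Z_2$ | $\mathbb Z\oplus\mathbb Z_3^2$ | $\mathbb Z$ |

No other types occur in $\mathcal T$. The proof occupies §§3.1–3.3, and every bracket in it is a direct evaluation of (1).

### 3.1. The first three rows

In types $(2,2)$ and $(2)$, a bracket of basis elements either has two pure entries or is $[x\omega_j,x\omega_k]=0$. So $A_\mu=0$.

For $\mu=2\varepsilon_1+\varepsilon_2+\varepsilon_3$, the weight space of $\mathcal T$ is generated by $F=(a_1a_2)(a_1a_3)$. The bracket $[a_1\omega_j,a_1a_2a_3]$ equals $F$ for $j=2$, equals $-F$ for $j=3$, and vanishes for $j\ge4$. So $A_\mu=0$ if $g\ge4$. If $g=3$ there are no other brackets of this weight, and $A_\mu=\mathbb Z_2$.

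For $\mu=\varepsilon_1+\dots+\varepsilon_4$, the weight space is generated by
$$F_2=(a_1a_2)(a_3a_4),\qquad F_3=(a_1a_3)(a_4a_2),\qquad F_4=(a_1a_4)(a_2a_3),$$
with the single relation $F_2+F_3+F_4=0$. The bracket $[a_1\omega_j,a_2a_3a_4]$ equals $-F_j$ for $j=2,3,4$ and vanishes for $j\ge5$. So $A_\mu=0$ if $g\ge5$.

If $g=4$, all other brackets of this weight arise by permuting the handles, which permutes the $F_j$ up to a common sign. So $[U,U]_\mu$ is spanned by the differences $F_j-F_k$, and $A_\mu=\mathbb Z_3$.

### 3.2. Type $(1,1)$

Let $x=a_1$, $y=a_2$ and $\mu=\varepsilon_1+\varepsilon_2$. In this subsection $k,l\ge3$ are distinct indices. Put
$$P_j=(xy)\omega_j,\qquad R_k=(xa_k)(yb_k),\qquad S_k=-(xb_k)(ya_k).$$
The weight space $\mathcal T_\mu$ has basis $P_1,P_2,R_k,S_k$, and $P_k=R_k+S_k$. Up to sign, the brackets of basis elements of total weight $\mu$ are the following.

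(i) The elements $m_{ij}=[x\omega_i,y\omega_j]$, for $i\ne1$ and $j\ne2$:
$$m_{21}=-P_1-P_2,\qquad m_{2k}=m_{k1}=-P_k,\qquad m_{kk}=P_k,\qquad m_{kl}=0.$$

(ii) $[xya_k,b_k\omega_j]=P_1+S_k,\ P_2+R_k,\ P_l$ for $j=1,2,l$ respectively.

(iii) $-[xyb_k,a_k\omega_j]=P_1+R_k,\ P_2+S_k,\ P_l$ for $j=1,2,l$ respectively.

(iv) $[xa_ka_l,yb_kb_l]=R_k+R_l$, and its flips $R_k+S_l$ and $S_k+S_l$.

These span the index 2 sublattice of $\mathcal T_\mu$ of vectors with even coefficient sum. Hence $A_\mu$ has index 2 in
$$\Lambda:=\mathcal T_\mu/[U,U]_\mu .$$
The group $[U,U]_\mu$ is spanned by the elements (iv), the differences in $j$ of (ii) and of (iii), and the double differences $m_{ij}-m_{ij'}-m_{i'j}+m_{i'j'}$.

**Genus 3.** Write $R=R_3$ and $S=S_3$. The relations of $\Lambda$ are
$$P_1-P_2=R-S=S-R,\qquad P_1+P_2=3(R+S).$$
With $\beta=R-S$ and $\beta'=P_2-3S$, they become $P_1=P_2+\beta$ and $2\beta=2\beta'=0$. Thus
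$$\Lambda=\mathbb ZS\oplus\mathbb Z_2\beta\oplus\mathbb Z_2\beta',\qquad A_\mu=\langle2S,\beta,\beta'\rangle. \tag{3}$$

**Genus at least 4.** The relations from (ii)–(iv) say exactly that
$$R_k=S_k=-R_l,\qquad P_1=P_2=-3R_k .$$
So $R=R_3$ generates $\Lambda$. If $g\ge5$, then $R_3=-R_4=R_5=-R_3$. Hence $2R=0$ and $A_\mu=0$.

If $g=4$, these relations reduce to $6R=0$, and the matrix $(m_{ij})$ becomes
$$\begin{pmatrix}0&-2&2\\-2&2&0\\2&0&-2\end{pmatrix}R .$$
Its rows differ by constant vectors modulo 6, so the double differences impose nothing further. Hence $\Lambda=\mathbb Z_6$ and $A_\mu=\mathbb Z_3$.

### 3.3. Weight zero

This weight space has a basis consisting of $\theta$, the $\omega_i^2$, and the elements
$$X_{ij}=(a_ia_j)(b_ib_j),\qquad Y_{ij}=-(a_ib_j)(b_ia_j),$$
indexed by unordered pairs. Put $E_{ij}=\omega_i\omega_j+\theta=X_{ij}+Y_{ij}+\theta$. In this subsection different letters denote different indices.

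Up to sign, the brackets of two pure monomials are
$$X_{ij}+X_{ik}+X_{jk}\qquad\text{and}\qquad X_{ij}+Y_{ik}+Y_{jk}. \tag{4}$$
Let $\Delta$ be their span. The remaining brackets are
$$[a_i\omega_j,b_i\omega_k]=E_{jk},\qquad[a_i\omega_j,b_i\omega_j]=\omega_j^2+E_{ij}. \tag{5}$$
So $A_0$ is generated by the $E_{ij}$ and the $\omega_j^2$.

Put $D_{ij}=X_{ij}-Y_{ij}$. By (4), $D_{ik}+D_{jk}\in\Delta$. Going around a triangle of indices shows that
$$\text{all }D_{ij}\text{ are congruent modulo }\Delta,\quad\text{and}\quad2D_{ij}\in\Delta. \tag{6}$$

**Genus at least 4.** The first elements of (4) for the triples $ijk$ and $ijl$, minus those for $ikl$ and $jkl$, sum to $2X_{ij}-2X_{kl}$. Since $E_{ij}=2X_{ij}-D_{ij}+\theta$, we get $E_{ij}\equiv E_{kl}\pmod\Delta$. The group $[U,U]$ also contains
$$[a_i(\omega_j-\omega_k),b_i(\omega_j-\omega_l)]=\omega_j^2+E_{ij}+E_{kl}-E_{jk}-E_{jl}. \tag{7}$$

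If $g\ge5$, any two pairs of indices are joined by a chain of successively disjoint pairs. So all $E_{ij}$ agree in $A_0$, and (7) gives $\omega_j^2=0$. Thus $\lambda:A_0\to\mathbb Z$ is an isomorphism.

Let $g=4$. There are three classes $e_1,e_2,e_3$ of the $E_{ij}$ modulo $\Delta$, one for each partition of $\{1,2,3,4\}$ into two pairs.

These classes and the $\omega_j^2$ are linearly independent modulo $\Delta$. To see this, take rationals with $\xi_1+\xi_2+\xi_3=0$. Send $X_{ij}$ and $Y_{ij}$ to $\xi_p$ when $\{i,j\}$ belongs to the $p$-th partition, and send $\theta$ and the $\omega_j^2$ anywhere. Such functionals kill $\Delta$ and take arbitrary values on the $e_p$ and the $\omega_j^2$.

The group $[U,U]_0$ is spanned by $\Delta$ and the elements (7). Indeed $\omega_j-\omega_k=(\omega_j-\omega_l)-(\omega_k-\omega_l)$, so the remaining brackets $[a_i(\omega_j-\omega_k),b_i(\omega_j-\omega_k)]$ are sums of elements (7).

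The relations (7) read $\omega_j^2=e_1+e_2+e_3-3e_p$ for all $j$ and $p$. Hence
$$A_0=\langle e_1,e_2,e_3\mid3e_1=3e_2=3e_3\rangle\cong\mathbb Z\oplus\mathbb Z_3^2. \tag{8}$$
All the $\omega_j^2$ equal the element $\kappa=e_2+e_3-2e_1$, which has order 3.

**Genus 3.** Write $E_i=E_{jk}$. The four elements (4) span the same rational space as $D_{12},D_{13},D_{23}$ and $\sum_{i<j}\omega_i\omega_j$. So the $\omega_i^2$ and the $E_i$ are independent modulo $\Delta$. The only further relations are
$$[a_i(\omega_j-\omega_k),b_i(\omega_j-\omega_k)]=\omega_j^2+\omega_k^2+E_j+E_k-2E_i. \tag{9}$$

Put $t_i=\frac12\omega_i^2$. Let $\Lambda_0$ be the free abelian group on the $t_i$ and $E_i$, modulo (9). Then $A_0$ is its subgroup $\langle2t_i,E_i\rangle$.

Change basis to $r_i=t_i+E_i$ and $p_i=2t_i+3E_i$, so that $t_i=3r_i-p_i$ and $E_i=p_i-2r_i$. With $r=r_1+r_2+r_3$, the relation (9) becomes
$$4r-(p_1+p_2+p_3)-p_i=0 .$$
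So the $p_i$ have a common value $p$, and $\zeta=p-r$ has order 4. Put $\rho_i=r_i-r_1$. Since $E_1=r_1+\rho_2+\rho_3+\zeta$, we obtain
$$\begin{aligned}\Lambda_0&=\mathbb Zr_1\oplus\mathbb Zr_2\oplus\mathbb Zr_3\oplus\mathbb Z_4\zeta=\mathbb ZE_1\oplus\mathbb Z\rho_2\oplus\mathbb Z\rho_3\oplus\mathbb Z_4\zeta,\\ A_0&=\langle 2r_1,2r_2,2r_3,p\rangle=\langle E_1,2\rho_2,2\rho_3,2\zeta\rangle.\end{aligned} \tag{10}$$
This proves Proposition 5. ∎

### 3.4. Separating twists in $N$

For a symplectic sublattice $V$ of rank $2h$, let $t(V)\in N$ be the class of $T_\gamma^{\eta}$, where $\gamma$ has homology $V$. By (2), this class does not depend on $\gamma$.

The element $t(V_1+V_2)-t(V_1)-t(V_2)$ has $\sigma=0$. So it lies in $[L,L]$, where it equals $X_{12}+Y_{12}+\eta\eta'\theta$. In each element of (4) and (5), the coefficients of the $X$'s, the $Y$'s and $\theta$ add up to 3. This forces $\eta\eta'=1$, and therefore
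$$\Phi(t(V))=\tfrac12\omega_V^2+\tbinom h2\theta .$$
We write $t_i=t(V_i)$, in agreement with §3.3. Comparing $\Phi$ and $\sigma$ gives
$$t(H)=\sum_it_i+\sum_{i<j}E_{ij}. \tag{11}$$

For a symplectic basis $x,x'$ of $V_i$ and an index $k\ne i$, put
$$z_k(x)=t\langle x,x'+a_k+b_k\rangle-t\langle x,x'+a_k\rangle-t\langle x,x'+b_k\rangle+t\langle x,x'\rangle .$$
Then
$$\Phi(z_k(x))=(xa_k)(xb_k),\qquad\sigma(z_k(x))=\bar x. \tag{12}$$

## 4. Proof of Theorem 3(a)

Let $M=\mathcal K/[\mathcal K,\mathrm{Ch}]$. This is an abelian group on which $\mathcal I$ acts through $c:\mathcal I\to H$. For $x\in H$ and $m\in M$, let $\partial_xm$ be the image of $m$ under $x$, minus $m$.

Let $J\subset\mathbb Z[H]$ be the augmentation ideal. Then $JM=[\mathcal I,\mathcal K]/[\mathcal K,\mathrm{Ch}]$, and $M/JM=N$ by (F4). We must prove that $JM=0$.

**Reduction to genus 3.** Suppose the result is known in genus 3. Let $\gamma$ be a separating curve of genus 1 or 2. Let $\Sigma'$ be a genus 3 subsurface with one boundary component that contains the subsurface bounded by $\gamma$. By naturality, $H_1(\Sigma')$ fixes $T_\gamma\in M$. As $\Sigma'$ varies, these subgroups generate $H$. The twists $T_\gamma$ generate $M$, so $JM=0$.

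From now on $g=3$. Step 1 uses centralizers and the lantern relation, as in [Y, §5]. The use of the unit tangent bundle in Step 2 is inspired by [P].

**Step 1: generators of $JM$.** If $f\in\mathcal I$ commutes with $T_\gamma$, then $c(f)$ fixes $T_\gamma\in M$. So (F1) gives two facts.

* If $\gamma$ has genus 1 and homology $V$, then $V^\perp$ fixes $T_\gamma$.
* If $\gamma$ has genus 2 and homology $W$, then $W$ fixes $T_\gamma$. So does $2W^\perp$, by the genus 2 bounding pairs disjoint from $\gamma$.

Every separating curve of genus 1 or 2 occurs in a lantern relation
$$T_1+T_2+T_3+T_\partial=T_{12}+T_{13}+T_{23}\quad\text{in }M .$$
Here, for a suitable symplectic basis, $T_i$ has homology $V_i$ and $T_{ij}$ has homology $V_i+V_j$. Applying $\partial_x$ gives
$$\partial_xT_1=\partial_xT_{23}\qquad(x\in V_1). \tag{13}$$

It follows that $2H$ acts trivially on $M$. It also follows that $JM$ is generated by the elements $\partial_xT_\gamma$ with $\gamma$ of genus 2. Equally, it is generated by those with $\gamma$ of genus 1 and $x$ in the homology of $\gamma$.

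**Step 2: $32\,JM=0$.** The group $\mathcal I/[\mathcal K,\mathrm{Ch}]$ is metabelian. In it the Hall–Witt identity reads
$$\partial_{c(f)}[h,k]+\partial_{c(h)}[k,f]+\partial_{c(k)}[f,h]=0\qquad(f,h,k\in\mathcal I). \tag{14}$$

Let $\gamma$ bound a genus 2 subsurface $\Sigma'$ with homology $W$. By (F5), $T_\gamma^2$ is a product of commutators of elements of $\mathcal I(\Sigma')$. So (14) gives, for every $x\in H$,
$$2\,\partial_xT_\gamma\in\sum_{w\in W}\partial_wM .$$
Apply the norm element of the group $W/2W$, which has order 16. It kills the right side. It multiplies the $W$-invariant element $\partial_xT_\gamma$ by 16. Hence $32\,\partial_xT_\gamma=0$.

Thus $JM$ is a module over $\mathbb Z_{32}[H/2H]$, whose augmentation ideal is nilpotent. It therefore suffices to prove that $Q=JM/J^2M$ vanishes.

**Step 3: a bilinear map.** The map $(x,m)\mapsto\partial_xm$ induces a bilinear map $\phi:H\times N\to Q$. By Step 1 we have $2Q=0$, and $Q$ is generated by the $\phi(x,t(V))$ with $V$ a plane and $x\in V$ primitive. Steps 1 and 2 also give the following, for every plane $V$:

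* **(P1)** $\phi(y,t(V))=\phi(y,t(V^\perp))=0$ for $y\in V^\perp$.
* **(P2)** $\phi(x,t(V^\perp))=\phi(x,t(V))$ for $x\in V$.
* **(P3)** $\phi(Cv_1,[v_2,v_3])+\phi(Cv_2,[v_3,v_1])+\phi(Cv_3,[v_1,v_2])=0$ for $v_1,v_2,v_3\in L$.

Since $C$ is onto, (P3) implies $\phi(H,[U,U])=0$.

**Step 4: for primitive $x$, the value $\phi(x,t(V))$ is the same for all planes $V\ni x$.** These planes form the set
$$\{x'\in H: x\cdot x'=1\}/\mathbb Zx,$$
which is an affine space over $x^\perp/\mathbb Zx\cong\mathbb Z^4$. Define a function on it by $\psi(x')=\phi(x,t\langle x,x'\rangle)$.

Take any symplectic basis with $a_1=x$. For $y\in V_1^\perp$, the vector $a_2+(y\cdot a_2)a_1$ is orthogonal to $\langle a_1,b_1+y\rangle$. So (P1) and $2Q=0$ give
$$\phi(a_2,t\langle a_1,b_1+y\rangle)=(y\cdot a_2)\,\psi(b_1+y).$$
By (1) and (12),
$$z_2(a_1)+z_3(a_1)=[a_1a_2a_3,a_1b_2b_3]\in[U,U].$$
Apply $\phi(a_2,-)$. Only two of the eight terms survive, and we get
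$$\psi(b_1+b_2+a_2)=\psi(b_1+b_2).$$

This holds for every symplectic basis with $a_1=x$. The stabilizer of $x$ in $\mathrm{Sp}(H)$ acts on the affine space as the full group $\mathbb Z^4\rtimes\mathrm{Sp}_4(\mathbb Z)$. So it is transitive on pairs of points whose difference is primitive. Hence $\psi$ takes equal values on every such pair, and $\psi$ is constant.

Call this constant $q(x)$. By linearity of $\phi(-,t\langle x,y\rangle)$,
$$q(x)+q(y)=q(x-y)\qquad\text{whenever }x\cdot y=1. \tag{15}$$

**Step 5: $q=0$.** Let $H=V\oplus V'\oplus V_3$ be an orthogonal decomposition into planes. Put
$$E(V)=t(V+V_3)-t(V)-t(V_3)=\omega_V\omega_3+\theta\in[L,L].$$
By (P1) and (P2), $\phi(x,E(V))=q(x)$ for every primitive $x$ lying in one of the three planes.

Take $V=\langle a_1+a_2,b_2\rangle$ and $V'=\langle a_1,b_1-b_2\rangle$. Then $E(V)-E(V_2)=(a_1b_2)\omega_3$. Writing $a_2=(a_1+a_2)-a_1$, we find
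$$\phi(a_2,(a_1b_2)\omega_3)=q(a_1+a_2)+q(a_1)+q(a_2).$$
Flipping the second handle gives
$$\phi(b_2,(a_1a_2)\omega_3)=q(a_1+b_2)+q(a_1)+q(b_2).$$

Now apply (P3) to $a_1\omega_3,\ a_2\omega_3,\ b_2\omega_3$. The three brackets are
$$[a_2\omega_3,b_2\omega_3]=2t_3+E(V_2),\qquad[a_1\omega_3,b_2\omega_3]=(a_1b_2)\omega_3,\qquad[a_1\omega_3,a_2\omega_3]=(a_1a_2)\omega_3 .$$
Using $2Q=0$ and (15), we obtain
$$q(a_1)=\big(q(a_1+a_2)+q(a_1+b_2)\big)+\big(q(a_2)+q(b_2)\big)=2\,q(a_2-b_2)=0 .$$
The primitive vector $a_1$ was arbitrary, so $Q=0$. This proves Theorem 3(a). ∎

## 5. The abelianizations

Put $\bar N=N/[U,U]$. By (2), it is an extension of $B_2$ by $A$. Let $A^\flat\subset A$ be the image of $[U,L]$.

By Theorem 3(a), $\Gamma_3\mathcal I\subset G_n'$ for all $n\ge0$. The group $\tau(G_n)=U+nL$ is free abelian, and
$$G_n'/\Gamma_3\mathcal I=[U,U]+n[U,L]+n^2[L,L].$$
Therefore
$$H_1(G_n)\cong\tau(G_n)\oplus\bar N/(nA^\flat+n^2A),\qquad\text{and in particular}\qquad H_1(\mathrm{Ch})\cong U\oplus\bar N. \tag{16}$$
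By Proposition 5, the torsion subgroup $\mathrm{Tor}\,A$ has squarefree exponent, so $n\,\mathrm{Tor}\,A\subset n^2A$. We may therefore replace $A^\flat$ by $A^\flat+\mathrm{Tor}\,A$ in (16).

We have $\mathrm{Ch}_{g,*}=\mathrm{Ch}/\langle T_\partial\rangle$. Since $C(x\omega)=(g-1)x$, (F5) gives $\Pi\cap\mathrm{Ch}=\langle T_\partial\rangle\Pi'$. Hence
$$H_1(\mathrm{Ch}_{g,*})\cong U\oplus\bar N/\langle t(H)\rangle,\qquad H_1(\mathrm{Ch}_g)\cong U\oplus\bar N/\langle t(H),\,[x\omega,y\omega]:x,y\in H\rangle. \tag{17}$$
Up to permutations and flips, the brackets needed in (17) are
$$[a_1\omega,a_2\omega]=-\sum_{j=1}^gP_j,\qquad[a_i\omega,b_i\omega]=\sum_{j\ne i}(\omega_j^2+E_{ij})+2\sum_{\substack{j<k\\ j,k\ne i}}E_{jk}. \tag{18}$$
These follow from §3.2(i) and from (5).

### 5.1. Genus at least 4

By Proposition 5, $A=\mathbb ZE\oplus\mathrm{Tor}\,A$ with $\lambda(E)=1$. If $g\ge5$, we take $E=E_{12}$, and $\mathrm{Tor}\,A=0$. If $g=4$, we take $E=e_1$, and $\mathrm{Tor}\,A=\mathbb Z_3^{42}$.

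The kernel $\mathcal F$ of $\lambda:\bar N\to\mathbb Z$ is an extension of the 2-group $B_2$ by the 3-group $\mathrm{Tor}\,A$. So
$$\bar N=\mathbb ZE\oplus\mathcal F,\qquad \mathcal F\cong B_2\oplus\mathrm{Tor}\,A .$$
Since $\lambda$ vanishes on $[U,L]$, we have $A^\flat\subset\mathrm{Tor}\,A$. Now (16) gives the stated groups $H_1(\mathrm{Ch}_{g,1})$ and $H_1(G_n)$.

Write $t(H)=\binom g2E+f$ with $f\in\mathcal F$. Since $\sigma(f)=\sum\bar a_i\bar b_i\ne0$, the order of $f$ is 2 when $g\ge5$. When $g=4$, (8) and (11) give
$$2t(H)=4\kappa+4(e_1+e_2+e_3)=8\kappa+12E .$$
So $2f=2\kappa\ne0$, and $f$ has order 6.

In both cases $\langle f\rangle$ is a direct summand of $\mathcal F$, because $\mathcal F$ has squarefree exponent. Hence
$$\bar N/\langle t(H)\rangle\cong\mathbb Z_m\oplus\mathcal F/\langle f\rangle,$$
where $E$ generates the first factor. Here $m=g(g-1)$ for $g\ge5$, and $m=36$ for $g=4$. This gives $H_1(\mathrm{Ch}_{g,*})$.

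By §3.2, the first element in (18) vanishes in $A$. By §3.3, the second equals $(g-1)^2E$; for $g=4$ it is $3\kappa+3(e_1+e_2+e_3)=9E$. So passing to $\mathrm{Ch}_g$ replaces $m$ by $\gcd(m,(g-1)^2)$. This equals $g-1$ for $g\ge5$, and it equals $9$ for $g=4$.

### 5.2. Genus 3

The extension $\bar N$ is obtained from $A$ by adjoining a lift of each basis monomial of $B_2$, subject to one relation giving the double of that lift. We choose the following lifts, using (12). Here $x\in V_i$ and $y\in V_j$ are basis vectors, $x,x'$ is a symplectic basis of $V_i$, and $k\neq i$.

| monomial | number | lift | double of the lift, in $A$ |
|---|---|---|---|
| $\bar a_i\bar b_i$ | 3 | $t_i$ | $\omega_i^2$ |
| $\bar x\bar y$, $i<j$ | 12 | $t\langle x,x'+y\rangle-t_i$ | $2(xy)\omega_i+(xy)^2=2(xy)\omega_i$ |
| $\bar x$ | 6 | $z_k(x)$ | $2(xa_k)(xb_k)=0$ |
| $1$ | 1 | $z_2(a_1+b_1)-z_2(a_1)-z_2(b_1)$ | $2D_{12}=0$ |

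The equalities in the last column use (6) and the vanishing of $A_\mu$ in types $(2,2)$ and $(2)$.

Each double lies in a single weight space, so the extension decomposes accordingly.

* The first row enlarges $A_0$ to $\Lambda_0$.
* Each lift in the second row enlarges one $A_\mu$ of type $(1,1)$ to a copy of $\Lambda$. The isomorphism sends the lift to $(xy)\omega_i$, which represents the nontrivial coset of $A_\mu$ in $\Lambda$.
* The last two rows split off as $\mathbb Z_2^7$.

Therefore
$$\bar N\cong\Lambda_0\oplus\Lambda^{12}\oplus\mathbb Z_2^{24}\oplus\mathbb Z_2^{7}\cong\mathbb Z^{15}\oplus\mathbb Z_4\oplus\mathbb Z_2^{55}. \tag{19}$$
The subgroup $A$ is the sum of $\mathbb Z_2^{24}$ and the subgroups given in (3) and (10). Since $U$ has rank 14, this gives $H_1(\mathrm{Ch}_{3,1})$.

**Pointed surface.** By (11), $t(H)=r_1+r_2+r_3$. This generates an infinite cyclic direct summand of $\Lambda_0$, which gives $H_1(\mathrm{Ch}_{3,*})$.

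**Closed surface.** The first element of (18) equals $-4(R+S)=-8S$. So each $\Lambda$ becomes $\mathbb Z_8\oplus\mathbb Z_2^2$. By (9), the second element equals $4E_i=4r-8r_i$. Together with the relation $r=0$, this turns $\Lambda_0$ into $\mathbb Z_8^2\oplus\mathbb Z_4$. This gives $H_1(\mathrm{Ch}_3)$.

**The groups $G_n$.** We compute $A^\flat$ modulo $\mathrm{Tor}\,A$.

In type $(1,1)$, it is spanned by the elements (ii) and (iii) of §3.2 and by the differences of the $m_{ij}$ along a row or a column. Modulo torsion we have $R=S$ and $P_1=P_2=3S$, so all these elements equal $\pm4S$.

In weight zero, it is spanned by the elements
$$[a_i(\omega_j-\omega_k),b_i\omega_j]=[a_i\omega_j,b_i(\omega_j-\omega_k)]=2t_j+E_k-E_i=4(r_j-r_k)-2\zeta .$$

Hence $nA^\flat+n^2A$ is the sum of $n\mathbb Z_2^{24}$ and the subgroups
$$\langle4nS,\,2n^2S,\,n\beta,\,n\beta'\rangle\subset\Lambda,\qquad\langle n^2E_1,\,4n\rho_i,\,2n^2\rho_i,\,2n\zeta\rangle\subset\Lambda_0 .$$
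With $\nu=\gcd(2,n)$, the quotient of (19) by this subgroup is
$$\mathbb Z_{n^2}\oplus\mathbb Z_{2\nu n}^{14}\oplus\mathbb Z_{2\nu}\oplus\mathbb Z_\nu^{48}\oplus\mathbb Z_2^7 .$$
For $n=1$ this is Johnson's $\mathbb Z_2^{22}$, as it must be. Theorems 1 and 2 are proved. ∎

### 5.3. Proof of Corollary 4

(a) For $g\ge3$, the map $d$ is a homomorphism on $\mathrm{Ch}$ that is invariant under the mapping class group [K, Proposition 5.9].

For $g\ge4$, §5.1 shows that $\lambda:\bar N\otimes\mathbb Q\to\mathbb Q$ is an isomorphism. So $(d,\tau)$ induces $H_1(\mathrm{Ch};\mathbb Q)\cong\mathbb Q\oplus U_{\mathbb Q}$. The pointed and closed cases follow from (17).

For $g=3$, the space $\bar N\otimes\mathbb Q=A\otimes\mathbb Q$ is an algebraic representation of $\mathrm{Sp}_6$. By Proposition 5, each weight of type $(1,1)$ occurs once, the zero weight occurs three times, and no other weight occurs. So this representation is $\bigwedge^2H_{\mathbb Q}$.

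Conjugation by $f\in\mathcal I$ adds $[\tau f,\tau h]$ to the class of $h\in\mathrm{Ch}$. The group $A^\flat$ is infinite by §5.2, so $\mathcal I$ acts nontrivially on $H_1(\mathrm{Ch}_{3,1};\mathbb Q)$. It acts trivially on both ends of the sequence, so the sequence does not split.

(b) By the five-term exact sequence, the order of the Euler class is the least positive value on $T_\partial$ of a homomorphism $\mathrm{Ch}\to\mathbb Z$. By (16), this is the divisibility of $t(H)$ in $\bar N$ modulo torsion. That divisibility is $\binom g2$ for $g\ge4$ by §5.1, and it is $1$ for $g=3$ by §5.2. ∎

## 6. The lower central series

**Proof of Theorem 3(b).** Hall's criterion [H1] says that a group $G$ is nilpotent if it has a nilpotent normal subgroup $G_0$ such that $G/G_0'$ is nilpotent. By Theorem 3(a), $\mathcal I/\mathrm{Ch}'$ is nilpotent. So $\mathcal I/\Gamma_k\mathrm{Ch}$ is nilpotent for every $k$.

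Thus the series $\Gamma_k\mathrm{Ch}$ and $\Gamma_k\mathcal I$ are cofinal. Malcev completion is exact on finitely generated nilpotent groups. Apply it to
$$1\to\mathrm{Ch}/\Gamma_k\mathrm{Ch}\to\mathcal I/\Gamma_k\mathrm{Ch}\to H\to1$$
and take the inverse limit over $k$. ∎

**Proof of Theorem 3(c).** First let $g\ge5$. Theorem 3(a) and the isomorphism $\lambda:A\to\mathbb Z$ give
$$\mathrm{Ch}'=\mathcal I'\cap\ker\lambda .$$
Since $\lambda([f,h])=c(f)\cdot c(h)$, it follows that $[\mathcal I,\mathrm{Ch}]\subset\mathrm{Ch}'$. The three subgroup lemma gives
$$[\mathcal I,\Gamma_{j+1}\mathrm{Ch}]\subset\big[[\mathcal I,\mathrm{Ch}],\Gamma_j\mathrm{Ch}\big]\,\big[\mathrm{Ch},[\mathcal I,\Gamma_j\mathrm{Ch}]\big].$$
So by induction
$$[\mathcal I,\Gamma_j\mathrm{Ch}]\subset\Gamma_{j+1}\mathrm{Ch}\qquad(j\ge1). \tag{20}$$
In particular, the image of $\mathrm{Ch}'$ is central in $\mathcal I/\Gamma_3\mathrm{Ch}$.

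Let $f$ be a bounding pair map of genus 1. It is supported in a genus 2 subsurface with one boundary component. On a disjoint such subsurface, (F1) provides $f_1,f_2\in\mathcal I$ with $c(f_1)\cdot c(f_2)=1$. Then $e=[f_1,f_2]$ commutes with $f$ and has $\lambda(e)=1$, so $\mathcal I'=\langle e\rangle\mathrm{Ch}'$. Thus $f$ centralizes the image of $\mathcal I'$ in $\mathcal I/\Gamma_3\mathrm{Ch}$.

Such maps $f$ generate $\mathcal I$, so $\Gamma_3\mathcal I\subset\Gamma_3\mathrm{Ch}$. By (20) and induction, $\Gamma_k\mathcal I\subset\Gamma_k\mathrm{Ch}$ for all $k\ge3$. The reverse inclusion is clear.

Now let $g=4$ and fix $k\ge3$. We work in the finitely generated nilpotent group $G=\mathcal I/\Gamma_k\mathrm{Ch}$. For a subgroup $B$, let $\sqrt B$ be the set of elements having some $3^m$-th power in $B$. By Hall's theory of isolators [H2, §4], $\sqrt B$ is a subgroup, and $[\sqrt{B_1},\sqrt{B_2}]\subset\sqrt{[B_1,B_2]}$ for any two subgroups $B_1,B_2$.

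Let $Z_j$ be $\sqrt{\ \cdot\ }$ of the image of $\Gamma_j\mathrm{Ch}$ in $G$. These are normal subgroups with $[Z_i,Z_j]\subset Z_{i+j}$. Since $(\mathcal I'\cap\ker\lambda)/\mathrm{Ch}'\cong\mathbb Z_3^{42}$, the image of $\mathcal I'\cap\ker\lambda$ lies in $Z_2$.

The induction that proved (20) now gives $[G,Z_j]\subset Z_{j+1}$. The bounding pair argument needs only two disjoint genus 2 subsurfaces, so it applies and gives $\Gamma_3G\subset Z_3$. Hence $\Gamma_kG\subset Z_k$. Finally, $Z_k$ is the 3-torsion subgroup of $G$, which is finite. ∎

## References

[CC] L. Chen, W. Chen, *The normal closure of a homological genus 0 bounding pair map*, arXiv:2511.14616.

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[FMS] Q. Faes, G. Massuyeau, M. Sato, *On the degree-two part of the associated graded of the lower central series of the Torelli group*, arXiv:2407.07981.

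[H1] P. Hall, *Some sufficient conditions for a group to be nilpotent*, Illinois J. Math. 2 (1958).

[H2] P. Hall, *The Edmonton Notes on Nilpotent Groups*, Queen Mary College Mathematics Notes, 1969.

[J1] D. Johnson, *Homeomorphisms of a surface which act trivially on homology*, Proc. Amer. Math. Soc. 75 (1979).

[J2] D. Johnson, *An abelian quotient of the mapping class group $\mathcal I_g$*, Math. Ann. 249 (1980).

[J3] D. Johnson, *The structure of the Torelli group I*, Ann. of Math. 118 (1983); *II* and *III*, Topology 24 (1985).

[K] R. Kosuge, *The rational abelianization of the Chillingworth subgroup of the mapping class group of a surface*, Algebr. Geom. Topol. 26 (2026), 1465–1505; arXiv:2305.11767.

[Me] G. Mess, *The Torelli groups for genus 2 and 3 surfaces*, Topology 31 (1992).

[Mo] S. Morita, *Casson's invariant for homology 3-spheres and characteristic classes of surface bundles I*, Topology 28 (1989).

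[P] A. Putman, *The Johnson homomorphism and its kernel*, J. Reine Angew. Math. 735 (2018); arXiv:0904.0467.

[Y] Q. Yang, *Integral abelianizations of higher spin Torelli subgroups*, arXiv:2611.28737.
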